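\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\newcommand{\D}{\Delta}

\begin{document}

\title{Surface branched covers with many\\ unramified points or a short partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Zieve conjectured that partitions of $d$ satisfying the Riemann--Hurwitz formula come from a branched cover of the sphere as soon as each of them has coprime entries and the associated orbifold is not Euclidean. We prove this for rational functions of large degree with three critical values in two ranges:
\begin{itemize}
\item One partition has at least $\delta d$ entries equal to $1$, for any fixed $\delta>0$;
\item One partition has at most $\varepsilon d$ entries, for an absolute $\varepsilon>0$.
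\end{itemize}
Nothing is assumed about the prime factors of $d$ or the size of the entries. The proofs combine a $p$-adic gluing theorem with a construction of plane graphs.
\end{abstract}

\section*{Introduction}
The subject of this paper is the Hurwitz existence problem for covers of the sphere by the sphere, in composite degree.

\paragraph{Candidate covers}
The local degrees of a rational function of degree $d$ over its critical values form partitions $\Pi_1,\ldots,\Pi_n$ of $d$. If $\ell$ denotes the number of entries, then $\sum_i(d-\ell(\Pi_i))=2d-2$. Any list of partitions satisfying this equation is a \emph{candidate}. It is \emph{realizable} if it comes from a rational function, that is, if there are permutations of these cycle types with product $1$ generating a transitive group. Otherwise it is \emph{exceptional}. We mostly deal with \emph{candidate triples} $(\alpha,\beta,\gamma)$, for which the equation reads
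$$\ell(\alpha)+\ell(\beta)+\ell(\gamma)=d+2.$$
A partition is \emph{coprime} if the greatest common divisor of its entries is $1$. Exponents denote repeated entries.

\paragraph{Known results}
Using Euclidean orbifolds, Pascali and Petronio~\cite{PP} showed that
$$\big((2^{2k},1),(4^k,1),(4^k,1)\big),\quad \big((2^{3k},1),(3^{2k},1),(6^k,1)\big),\quad\big((3^k,1),(3^k,1),(3^k,1)\big)$$
are realizable precisely when $d$ is a value of $x^2+y^2$, in the first case, or of $x^2+xy+y^2$, in the other two. This supported the conjecture of~\cite{EKS} that there are no exceptions in prime degree, which Song, Wen and Zhang~\cite{SWZ} have now proved. For composite degrees the central question is the following, recorded in~\cite[\S3.9]{Pe} for covering surfaces of any genus.

\begin{conj}[Zieve]
A candidate is realizable if every $\Pi_i$ is coprime and $\sum_i\big(1-1/{\rm l.c.m.}(\Pi_i)\big)\neq2$.
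\end{conj}

Liu, Sun, Xu, Ye and Zhou~\cite{LSXYZ} reduced it to three branching points. Realizability has been decided when one partition has length $1$ (Thom~\cite{Th}, see also~\cite{EKS}) or $2$ (Pakovich~\cite{Pa}, and Baroni--Petronio~\cite{BP} in positive genus). It has also been decided when all partitions but two have a single entry larger than $1$ (Boccara~\cite{Bo}, Zannier~\cite{Za}, Song--Xu~\cite{SX}). Exceptional triples have been listed by computer for $d\leqslant31$~\cite{W}.

\paragraph{Main new results}
We prove the conjecture when a positive proportion of one fibre is unramified, and when one partition has length up to a constant times the degree.

\begin{thm}\label{ones:thm}
For every $\delta>0$ there is $d_0$ such that a candidate triple $(\alpha,\beta,\gamma)$ of degree $d\geqslant d_0$ is realizable whenever $\alpha$ has at least $\delta d$ entries equal to $1$ and $\beta,\gamma$ are coprime.
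\end{thm}

\begin{thm}\label{short:thm}
There is $\varepsilon>0$ such that a candidate triple of coprime partitions is realizable whenever one of them has length at most $\varepsilon d$.
\end{thm}

The first theorem applies in particular if $\ell(\alpha)\geqslant(\frac12+\delta)d$. Coprimality cannot be dropped from either statement: the triples $\big((k+1,1^{k-1}),(2^k),(2^k)\big)$ and $\big((2^k),(2^k),(2k-1,1)\big)$ are exceptional for $k\geqslant2$.

We do not prove the whole conjecture. Among the triples of genus zero and large degree, we leave open those that have $o(d)$ entries equal to $1$ and all three lengths between $\varepsilon d$ and $(\frac12+o(1))d$. This is the range containing the three Euclidean families above. We do not treat positive genus, and we have not computed $d_0$ and $\varepsilon$.

\paragraph{More new results}
One step of the argument gives a statement valid in all degrees and for any number of branching points.

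\begin{thm}\label{six:thm}
A candidate is realizable if two of its partitions are coprime and have all their entries at least $6$.
\end{thm}

Another step, Theorem~\ref{glue:thm}, says that a triple is realizable if one can remove realizable pieces from it so that the remaining degree is a prime larger than $d/2$.

\section{A $p$-adic approach to the problem}\label{glue:sec}
A \emph{piece} of $(\alpha,\beta,\gamma)$ is a realizable candidate triple with one distinguished entry, called \emph{virtual}, whose other entries are taken from the corresponding partitions $\alpha,\beta,\gamma$. Pieces are \emph{disjoint} if no entry of $(\alpha,\beta,\gamma)$ is taken twice.

\begin{thm}\label{glue:thm}
Suppose that a candidate triple of degree $d$ has disjoint pieces, possibly none, of total degree $d-p$, where $p>d/2$ is an odd prime. Then it is realizable.
\end{thm}

With no pieces this is the three-point, genus-zero case of~\cite{SWZ}. From that paper we take the idea of building a cover out of tails in characteristic $p$, in the framework of Wewers~\cite{We}. Instead of the lifting theorem of~\cite{We} we use surgery on a model function.

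We work over $K=\mathbb C_p$, which as a field is isomorphic to $\mathbb C$. The three partitions lie over $0,1,\infty$. We use the following facts.
\begin{itemize}
\item (\cite{Bo,Za}, see also~\cite{PZ}.) If $\lambda,\mu$ are partitions of $N$ and $b=\ell(\lambda)+\ell(\mu)-1\leqslant N$, then $((b,1^{N-b}),\lambda,\mu)$ is realizable if and only if $b\cdot\gcd(\lambda,\mu)\leqslant N$.
\item (\cite{Be}.) A cover of degree less than $p$ whose branching points have distinct reductions has good reduction. In particular, each component of the preimage of the residue disc of a branching point is a disc on which the map is $w\mapsto w^k$.
\item (\cite{FP}.) Gluing complements of discs in projective lines along annuli gives a proper rigid curve, and such a curve is algebraic.
\end{itemize}

\paragraph{Lists and blocks}
For each of $\alpha,\beta,\gamma$ form a list consisting of the entries not taken by the pieces, together with $-k$ for each virtual entry $k$ in that position. Each list has sum $p$, and the three lengths add up to $p+2$. Remove from the lists, one after the other and as long as possible, minimal non-empty sublists with sum $0$. Call these \emph{blocks}, and denote their lengths by $\kappa_1+1,\ldots,\kappa_j+1$. We are left with lists $L_1,L_2,L_3$ of sum $p$ and lengths $m_i\geqslant1$, with
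\begin{equation}\label{count:eq}
m_1+m_2+m_3+\sum_l(\kappa_l+1)=p+2.
\end{equation}
The sum of a sublist lies strictly between $-p$ and $2p$. Hence no proper non-empty sublist of $L_i$ has sum divisible by $p$.

Each block gives a cover with a fourth branching point. Suppose it comes from $\gamma$, with negative entries $-k_1,-k_2,\ldots$ and positive entries $u_1,u_2,\ldots$, and put $N=\sum k_i$. By minimality the $\kappa_l-1$ proper partial sums of the $k_i$ and of the $u_i$ are distinct, so $\kappa_l\cdot\gcd(k_i,u_i)\leqslant N$. By the first fact above, a permutation of type $(k_i)$ is the product of a $\kappa_l$-cycle and a permutation of type $(u_i)$, the group generated being transitive. Apply this to the product of the virtual cycles in the monodromies of the pieces involved.

We get a connected cover $g_l$ of degree less than $p$. Over $0,1,\infty$ its local degrees are the non-virtual entries of these pieces and the $u_i$. Its only other possible critical point has local degree $\kappa_l$, and lies over a point that we can choose freely.

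\paragraph{The model function}
Put $a=p+1-m_1$, $b=p+1-m_2$, $r=m_3-1$ and $N=p+r+\sum\kappa_l$. By~(\ref{count:eq}) we have $a+b=N+j+1$. So $\big((a,1^{N-a}),(b,1^{N-b}),(p+r,\kappa_1,\ldots,\kappa_j)\big)$ is a candidate, and it is realizable by the first fact. We obtain $f\in K(x)$ with $f(0)=0$, $f(1)=1$, a pole of order $p+r$ at $\infty$, and
$$df=\lambda\,\omega,\qquad \omega=\frac{x^{a-1}(x-1)^{b-1}}{\prod_l(x-s_l)^{\kappa_l+1}}\,dx .$$

\begin{lem}\label{model:lem}
The points $0,1,\infty,s_1,\ldots,s_j$ have distinct reductions. Moreover $f=cx^p+\lambda g$, where $|c-1|<1$, $|p|\leqslant|\lambda|<1$, and the partial fraction expansion of $g$ has integral coefficients.
\end{lem}

\begin{proof}
Suppose a residue class contains two of the points, and take a smallest closed disc in it containing two of them. Choose a coordinate $y$ making it the unit disc, with $y=0$ at the point $0$, $1$ or $\infty$ if one of these lies in it. The marked points of the disc now have distinct reductions. Up to a constant and a power of $y^p$, the form $\omega$ reduces to
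$$\eta=y^{-m}\prod_{l\in I}(y-\bar y_l)^{-\kappa_l-1}dy,$$
where $m$ is one of the $m_i$ in the presence of $0$, $1$ or $\infty$, and $m=0$ otherwise.

The form $\eta$ has at least two poles, of total order $M\leqslant p$, and it vanishes to order $M-2$ at infinity. Its residues at the $\bar y_l$ vanish because $\omega$ is exact, so all its residues vanish. Thus $\eta=du$ with $u(\infty)=0$ and $\deg u\leqslant M-2<p$. But then $du$ vanishes at infinity to order at most $M-3$, a contradiction.

Now integrate the partial fraction expansion of $\omega$, which is integral. As $\kappa_l<p$ and $p+r<2p$, the only division by $p$ occurs in the coefficient of $x^p$. So $f=cx^p+\lambda g$ with $g$ integral and $|pc|\leqslant|\lambda|$. If $|c|\leqslant|\lambda|$, then $f/\lambda$ has a reduction $u$ with $du=\bar\omega$. The non-zero function $u-u(1)x^p$ has degree at most $N$ and vanishes to orders at least $a$ and $b$ at $0$ and $1$, which is impossible. Hence $|\lambda|<|c|$, and $f(1)=1$ gives the conclusion.
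\end{proof}

\paragraph{Tails}
Let $1\leqslant h<p$. A function on an annulus $1<|y|<R_0$ has \emph{type $h$} if its Laurent coefficients are integral and its reduction is $c_0y^p+c_1y^{p-h}+(\text{lower terms})$ with $c_0c_1\neq0$. By Lemma~\ref{model:lem}, if $m_i\geqslant2$ and $\rho^{m_i-1}=\lambda$, then for $i=1,2,3$ respectively
\begin{equation}\label{local:eq}
\rho^{-p}f(\rho y),\qquad \rho^{-p}\big(f(1+\rho y)-1\big),\qquad \rho^{-p}/f\big(1/(\rho y)\big)
\end{equation}
has type $m_i-1$. The existence of the points in the next lemma is due to Henrio~\cite{He}.

\begin{lem}\label{tail:lem}
Let $L_i=(r_1,\ldots,r_m)$ with $m\geqslant2$. There are integral $y_1,\ldots,y_m$ with distinct reductions such that $T=\prod(y-y_\nu)^{r_\nu}$ has type $m-1$ and has no critical points other than the $y_\nu$ in a disc of radius larger than $1$.
\end{lem}

\begin{proof}
Over the residue field, the $m-2$ homogeneous equations $\sum r_\nu y_\nu^n=0$, for $1\leqslant n\leqslant m-2$, have a non-zero solution with $y_m=0$. The equation for $n=0$ holds too. Group together the equal $y_\nu$. Each group has non-zero total weight, so by Vandermonde there are $m$ groups. Therefore $\sum r_\nu/(y-y_\nu)=c'/\prod(y-y_\nu)$ with $c'\neq0$. Any lifts of the $y_\nu$ have the required properties.
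\end{proof}

\begin{lem}\label{match:lem}
If $F$ and $T$ have type $h$, there are a unit $u$ and a radius-preserving automorphism $\varphi$ of an annulus $R_1\leqslant|y|\leqslant R_2$, with $1<R_1<R_2$ as close to $1$ as we like, such that $F=u\cdot T\circ\varphi$.
\end{lem}

\begin{proof}
Multiply each function and its variable by units, and translate the variable so as to kill the coefficient of $y^{p-h-1}$ in the reduction. Both functions then have the form $y^p+y^{p-h}+E$, with $\|E\|<R^{p-h-1}$ on $|y|=R$ for all $R>1$ close to $1$. On such a circle $T'$ has constant absolute value $R^{p-h-1}$, and the higher Taylor coefficients of $T$ are bounded by this number. Since $\|F-T\|<R^{p-h-1}$, the contraction principle solves $T(y+\xi)=F(y)$ with $\|\xi\|<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{glue:thm}]
We perform three kinds of surgery on the source of $f$.

For each $i$ with $m_i\geqslant2$, remove the disc $|y|<R_1$ in the coordinate of~(\ref{local:eq}). By Lemma~\ref{match:lem} we can glue in a disc on which the function~(\ref{local:eq}) is continued by a multiple of the function $T$ of Lemma~\ref{tail:lem}. The positive entries of $L_i$ now appear as local degrees over the $i$-th branching point. If $m_i=1$ then $L_i=(p)$, and this is already so.

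A negative entry $-k$ of $L_i$ gives a pole $y_\nu$ of $T$. On an annulus $|y-y_\nu|\approx1$ around it, the function $f$, $f-1$ or $1/f$ equals $w^k$ for a coordinate $w$ with $|w|<1$, and $|w|$ increases towards the pole. The corresponding piece has the same local form around its virtual point. Remove a disc around the pole and a disc around the virtual point, and glue using $w$.

Finally, where $|\lambda|^{1/\kappa_l}<|x-s_l|<|\lambda|^{1/(p+\kappa_l)}$, the polar term of order $\kappa_l$ dominates in $f-cs_l^p$. So $f-cs_l^p=w^{\kappa_l}$ there, with $|w|<1$. Place the fourth branching point of $g_l$ at $cs_l^p$, whose reduction is not $0,1,\infty$. Remove a disc around $s_l$ and a disc around the distinguished point of $g_l$ over $cs_l^p$, and glue as before.

We obtain a function on a connected algebraic curve. Its poles have as orders exactly the entries of $\gamma$, so it has degree $d$. The entries of $\alpha$ and $\beta$ occur over $0$ and $1$, so they fill these fibres. No other critical point is left, and the curve has genus zero by the Riemann--Hurwitz formula.
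\end{proof}

\section{Two partitions with large entries}\label{large:sec}
In this section we establish Theorem~\ref{six:thm}, together with a version allowing a few small entries.

\begin{prop}\label{large:prop}
Let $\beta$ and $\gamma$ be coprime.
\begin{itemize}
\item[(a)] If all their entries are at least $6$, then any candidate $(\alpha,\beta,\gamma)$ is realizable.
\item[(b)] Consider a sequence of candidates with $d\to\infty$. Suppose that $\beta$ and $\gamma$ have $o(d)$ entries less than $6$, and that in each of them the entries $\geqslant30$ add up to at least $\eta d$, for a fixed $\eta>0$. Then these candidates are realizable for large $d$.
\end{itemize}
\end{prop}

\paragraph{Moves}
Take the preimage of a circle that passes through the first branching point and separates the other two. This shows that realizing $(\alpha,\beta,\gamma)$ amounts to finding a connected plane graph with valences $2\alpha_i$ whose faces are properly coloured black and white, with perimeters $\beta_i$ and $\gamma_i$ respectively. We call the entries of $\beta$ and $\gamma$ black and white \emph{items}.

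We start from a circle whose length is an item. One side is a finished face, and the other is the \emph{open face}, of perimeter $\D$. At each moment one vertex is \emph{active}. A corner of the open face is \emph{clean} if its vertex has valence $2$ and has never been active. An unused item is \emph{positive} if it has the colour of the open face, and \emph{negative} otherwise. There are three moves. Each uses an item $x$, creates a finished face of perimeter $x$, and adds $2$ to the valence of the active vertex.
\begin{itemize}
\item \emph{Loop} ($x$ negative): attach a loop of length $x$ at an active corner. Then $\D$ becomes $\D+x$.
\item \emph{Pinch} ($x<\D$ positive): identify an active corner with a clean corner at distance $x$, cutting off an arc of length $x$. Then $\D$ becomes $\D-x$.
\item \emph{Flip} ($x>\D$ positive): attach a loop of length $x-\D$ at an active corner and take its inside as the new open face, which has the other colour.
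\end{itemize}
These moves preserve the relation
\begin{equation}\label{bal:eq}
\D=(\text{sum of the positive items})-(\text{sum of the negative items}).
\end{equation}
We build the vertices with $\alpha_i\geqslant2$ \emph{in decreasing order}, each by $\alpha_i-1$ moves. Between two of them we \emph{switch}, that is, we activate a clean corner. The total number of moves is $\ell(\beta)+\ell(\gamma)-2$. If we can make them all, one item is left, and by~(\ref{bal:eq}) it is the perimeter of the open face.

We are in \emph{position} $(\D,w)$ if the corners can be numbered modulo $\D$, in one of the two directions, so that $0$ is active and all corners outside $[0,w]$ are clean. If $\D\geqslant w+2$ we can switch to the corner $-1$, which gives $(\D,w+1)$. The position is \emph{neat} if moreover $w\leqslant2$.

To \emph{absorb} an item $t$ means to loop it at $0$ if it is negative, giving $(\D+t,w+t)$, and to pinch $0$ with $-t$ if it is positive, giving $(\D-t,w)$. In the next two lemmas the initial position is the one just before a move, after the switch if one is due.

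\begin{lem}[a round]\label{round:lem}
Let $x\geqslant6$ be positive and $w\leqslant x-3$.
\begin{itemize}
\item[(i)] If $|x-\D|\geqslant2$, one move using $x$ leads to a neat position with $w=0$.
\item[(ii)] Let $|x-\D|\leqslant1$ and let $y\geqslant4$ be negative. If $x\neq\D$, or if a switch follows the next move, then two moves using $y$ and $x$ lead to a neat position. It has $w=2$ only if the two moves are separated by a switch.
\end{itemize}
If $\D=x+1$ it suffices that $w\leqslant x-2$, and if $\D\geqslant x+2$ that $w<x$.
\end{lem}

\begin{proof}
For (i), flip, or pinch $0$ with $x$. For (ii), loop $y$, so that the old boundary is $[0,\D]$ and both its ends are active. If no switch follows, pinch $0$ with $x$, which gives $w\leqslant1$. Otherwise activate $-i$ and pinch it with $x-i$, where $i=2$ if $x=\D+1$ and $i=1$ if not. The only other corner that is not clean is then $\D$, at distance $1$ or $2$. The new perimeter is $\D+y-x\geqslant3$, and it is $y+1$ when the distance is $2$.
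\end{proof}

\begin{lem}[a coincidence]\label{coin:lem}
Let $\D=x\geqslant6$ and $2w+2\leqslant x$. Let $y\geqslant6$ be negative and not a multiple of $x$. Using $y$ and sufficiently many positive items equal to $x$, we reach either a neat position with $w\leqslant1$, or a position with $\D\neq x$ from which a round with $x$ can be played.
\end{lem}

\begin{proof}
Loop $y$. The boundary consists of the old arc $[0,x]$ and a clean arc of length $y'=y$, with active ends. As long as $y'>x$ and no switch is due, pinch $x$ off the clean arc. One of the following eventually happens.
\begin{itemize}
\item $y'\leqslant2$. We are in position $(x+y',w+y')$. Even after a switch, the last sentence of Lemma~\ref{round:lem} applies.
\item $y'\geqslant3$ and a switch is due. Activate $-1$ and pinch it with $x-1$, getting $(y',1)$.
\item $3\leqslant y'<x$ and no switch is due. If $x-y'>w$, pinch so that $[x-y',x]$ stays open, getting $(y',0)$. Otherwise $y'\geqslant w+2$, and we pinch so that $[0,y']$ stays open, getting $(y',w)$.\qedhere
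\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{large:prop}]
Call an item \emph{tiny} if it is less than $6$. We \emph{hold} one or two items in reserve. If there are tiny items, we hold one of them, $z$. If not, we hold the smallest item and an item of the other colour that is not a multiple of it, which exists by coprimality. In both cases no item $\geqslant6$ divides all the held items. The initial circle is an item that is neither held nor tiny.

\medskip\noindent\textsc{Step I.} We get rid of the tiny items other than $z$; this concerns only (b). From a neat position choose a positive $x\geqslant30$ and put $g=\min(\D,x)$. If $g\geqslant15$, absorb $q=\max(1,\lfloor g/30\rfloor)$ tiny items, or all those left. Including switches, this gives $w\leqslant3+6q\leqslant x/2-2$. If no tiny item other than $z$ is left, go to Step~II. Otherwise absorb one more if $\D=x$, play a round with $x$, and repeat.

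We must check that the required items exist. A repetition lowers the sum of the positive items by at most $3g$. If $g\geqslant15$ it absorbs at least $g/60$ tiny items. If $g<15$ it is a flip, and the next one has $g\geqslant15$. So, as long as tiny items other than $z$ remain, the numbers $g$ add up to $o(d)$ and the positive items add up to $d-o(d)$. They therefore include one that is at least $30$. When Lemma~\ref{round:lem}(ii) is needed we have $\D=o(d)$, and a negative $y\geqslant6$ exists by~(\ref{bal:eq}).

\medskip\noindent\textsc{Step II.} Whenever only one positive item remains, even in the course of Lemma~\ref{coin:lem}, we finish by looping all the negative items, with $z$ last. Clean corners for the switches are available.

Otherwise we play a round with a positive item $x$ that is not held. We use a held item as $y$ only if there is no other negative item. If $|x-\D|\leqslant1$, then~(\ref{bal:eq}) provides a negative $y\geqslant5$, unless the only other unused item is a positive $z=1$. In that case we finish by pinching $x$.

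It remains to deal with the case where $x=\D$ and no switch follows the next move. Here $w\leqslant2$, unless we have just left Step~I. Indeed, $w=3$ would mean that the previous vertex was built in one move, and by our ordering the same would hold for the present one. So $2w+2\leqslant x$ in all cases.

If some positive $t\neq x$ is not held, we play a round with $t$. This is possible unless we have just left Step~I and $t\leqslant w+2$, in which case we absorb $t$ and play a round with $x$. Otherwise, if some negative item that is not held is not a multiple of $x$, we apply Lemma~\ref{coin:lem}.

In the remaining case all items that are not held are multiples of $x$. No held item has been used yet, because that would have exhausted one colour. By~(\ref{bal:eq}) there are two held items and neither is a multiple of $x$. We apply Lemma~\ref{coin:lem} with the negative one. Afterwards $\D$ is never a multiple of $x$, by~(\ref{bal:eq}), so no further coincidence occurs.
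\end{proof}

\begin{proof}[Proof of Theorem~\ref{six:thm}]
Let $\beta,\gamma$ be the two partitions. For the other ones $\sum(d-\ell(\Pi_i))=\ell(\beta)+\ell(\gamma)-2<d/3$, so they can be represented by permutations with disjoint supports. Apply Proposition~\ref{large:prop}(a) with $\alpha$ the type of their product.
\end{proof}

\section{Many unramified points}\label{ones:sec}
We now establish Theorem~\ref{ones:thm}. An entry $v$ of $\beta$ or $\gamma$, together with $v$ ones from $\alpha$, gives a piece $((1^v),(v),(v))$, realized by $x^v$, in which the other $v$ is virtual. We call it the \emph{star} of $v$.

\begin{lem}\label{star:lem}
Fix $\eta>0$ and positive integers $v_1,\ldots,v_r$ with greatest common divisor $n$. Suppose that a candidate triple has disjoint pieces, possibly none, of total degree $e\leqslant(\frac12-\eta)d$, with $d-e$ prime to $n$. Suppose that the entries not taken include $\eta d$ ones in $\alpha$, and $\eta d$ copies of each $v_i$ in $\beta$ or $\gamma$. If $d$ is large, the triple is realizable.
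\end{lem}

\begin{proof}
By the prime number theorem for arithmetic progressions there is a prime $p\equiv d-e\pmod n$ such that $d-e-p$ is $o(d)$ and is large enough to be a sum of $v_i$'s. Add the corresponding stars to the pieces and apply Theorem~\ref{glue:thm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ones:thm}]
Suppose there is a sequence of exceptional triples as in the statement with $d\to\infty$. We pass to subsequences freely. For each partition and each $v$ we can assume that the number of entries equal to $v$, divided by $d$, has a limit $\rho(v)$. Call $v$ \emph{frequent} in that partition if $\rho(v)>0$.

Let $n$ be the greatest common divisor of the frequent values of $\beta$ and $\gamma$, with $n=0$ if there are none. At most $2d/L$ entries of $\beta$ and $\gamma$ exceed $L$, for any $L$, so all but $o(d)$ of them are multiples of $n$. If $n=0$ or $n\geqslant30$, Proposition~\ref{large:prop}(b) applies. In the other cases we use Lemma~\ref{star:lem}, with frequent values $v_i$ having greatest common divisor $n$. We can assume $\gcd(d,n)>1$.

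\medskip\noindent\textsc{Case $6\leqslant n<30$.} If Proposition~\ref{large:prop}(b) does not apply, then in $\beta$, say, all entries are $o(d)$. Since $n$ has at most two prime factors and $\beta$ is coprime, one entry of $\beta$, or the sum of two, is prime to $n$. Among the other entries choose fewer than $n$ whose sum is congruent modulo $n$ to the sum of them all. Their stars satisfy the hypothesis of Lemma~\ref{star:lem}.

\medskip\noindent\textsc{Case $2\leqslant n\leqslant5$.} Now $n$ is a power of a prime $q$ dividing $d$. Each of $\beta,\gamma$ has at least two entries prime to $q$. If one of these is $o(d)$, its star suffices, so suppose none is.

Let $A,B,C$ be the sums $\sum v\rho(v)$ for $\alpha,\beta,\gamma$, and let $\mu_\alpha,\mu_\beta,\mu_\gamma$ be the sums $\sum\rho(v)$. Then $\mu_\alpha+\mu_\beta+\mu_\gamma=1$ and $B,C<1$, and we may assume $B>0$. Let $b$ be the least entry of $\beta$ prime to $q$, and $b_0=\lim b/d$. Then
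$$0<b_0\leqslant\tfrac12(1-B)<\tfrac12.$$
If the density $\lambda$ of the ones in $\alpha$ exceeds $b_0$, the star of $b$ suffices. So assume $\lambda\leqslant b_0$. We have $A\geqslant\mu_\alpha\geqslant1-(B+C)/2>b_0$, so $\alpha$ has a frequent value larger than $1$. Also $\mu_\gamma>0$, since otherwise $\lambda\geqslant2\mu_\alpha-1\geqslant1-B>b_0$.

We look for a piece made of $b$ and frequent entries, with its virtual entry in $\gamma$. A \emph{selection} consists of densities $0\leqslant y(v)\leqslant\rho(v)$ for the three partitions, subject to the following conditions on the masses $\sum vy(v)$: the mass $x$ in $\alpha$ equals $b_0$ plus the mass in $\beta$, the mass in $\gamma$ is at most $x$, and $x\leqslant\frac12$. Its \emph{excess} is the sum of all the $y(v)$, minus $x$. Selections form a convex set.

Selecting mass $b_0$ in $\alpha$, not entirely in ones, and nothing else gives negative excess. To get positive excess, put $t=b_0/(1-B)\leqslant\frac12$.
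\begin{itemize}
\item If $t\leqslant A$, select the fractions $t/A$, $t$ and $\min(1,t/C)>t$ of the frequent entries of $\alpha,\beta,\gamma$. Then $x=t$ and the excess is positive.
\item If $A<t$, select all the frequent entries of $\alpha$, mass $A-b_0$ in $\beta$, and mass $\min(A,C)$ in $\gamma$. The omitted entries are at least $2$, so the excess is at least $\frac12(1-B-b_0)+\frac12(1-\max(A,C))>0$.
\end{itemize}
Perturbing these selections and taking a convex combination, we get one with excess $0$ in which the two inequalities on masses are strict. We can arrange that it involves finitely many values, with $0<y(v)<\rho(v)$, including $1$ in $\alpha$, the $v_i$, and a value of $\gamma$.

Take $b$ and about $y(v)d$ copies of each value, and let $e$ be the sum of the entries taken from $\beta$. Change the number of ones by $o(d)$ so that the entries taken from $\alpha$ also have sum $e$. Then change the number of entries taken from $\gamma$ by $o(d)$ so that $e+1$ entries are taken in all. A virtual entry in $\gamma$ completes them to a candidate triple of degree $e$.

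Since $e\equiv b\pmod n$, this triple is realizable by Lemma~\ref{star:lem} with no pieces. So it is a piece. As $\lim e/d<\frac12$ and $d-e$ is prime to $q$, a second application of the lemma realizes $(\alpha,\beta,\gamma)$, a contradiction.
\end{proof}

\section{A short partition}\label{short:sec}
If Theorem~\ref{short:thm} were false, there would be a sequence of exceptional triples of coprime partitions with $\ell(\gamma)=o(d)$. By Theorem~\ref{ones:thm} they would have $o(d)$ ones. So it is enough to prove the following.

\begin{prop}\label{short:prop}
Consider a sequence of candidate triples with $\ell(\gamma)=o(d)$ and with $o(d)$ ones. If $\gamma$ is coprime and both $\alpha$ and $\beta$ have an odd entry, the triples are realizable for large $d$.
\end{prop}

This time we look for a dessin d'enfant: a connected bipartite plane graph with valences $\alpha_i$ and $\beta_i$ in the two colours, and with perimeters $2\gamma_i$. It will be glued from two graphs. The first carries two of the odd vertices, and the second is built by moves.

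\paragraph{Two odd vertices}
Graphs like the following occur in the work of Gendron and Tahar on quadratic differentials~\cite{GT}.

\begin{lem}\label{node:lem}
Let $\phi,X_1,\ldots,X_{2h}$ be positive even integers with sum $\equiv2\pmod4$. There is a bipartite plane graph with these perimeters in which two vertices $P,Q$ of different colours have valence $2h+1$ and all others have valence $2$. Moreover we can require either of the following.
\begin{itemize}
\item[(i)] If $h\geqslant1$: the face $\phi$ is bounded in part by a loop at $P$, or a path from $P$ to $Q$, of length at least $\min(\phi/2,\max X_i)$, having another face on its other side.
\item[(ii)] If $\phi>\sum X_i$: the graph consists of loops at $P$ and $Q$ and a path of length $(\phi-\sum X_i)/2$ joining them, and the outer face is $\phi$.
\end{itemize}
\end{lem}

\begin{proof}
Statement (ii) is clear. For (i) we use a basic construction. Take perimeters $Y_1\leqslant\ldots\leqslant Y_{2k}$ and an outer perimeter $Z$ such that
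$$u=\tfrac12\Big(Z-\sum_i(Y_{2i}-Y_{2i-1})\Big)$$
is positive and odd. If $u>Y_1$, make $Y_1$ and $Y_2$ loops in the outer face, one at $P$ and one at $Q$ in either order. Then continue with $Z-Y_1-Y_2$, which replaces $u$ by $u-Y_1$. If $u<Y_1$, or if $k=0$, join $P$ to $Q$ by paths of lengths $u_0=u$ and $u_i=Y_i-u_{i-1}$. These lengths are positive and odd, and $u_0+u_{2k}=Z$. Every face but the outer one is a loop or has two sides.

Let $X_1\leqslant\ldots\leqslant X_{2h}=Z$. If $\phi\leqslant Z$, use $Z$ as the outer perimeter. Otherwise put $\sigma=X_1-X_2+\ldots+X_{2h-1}$. The same choice gives $2u=Z-\phi+\sigma$. Alternatively, make $Z$ a loop at $P$ and $X_1$ a loop at $Q$ inside the face $\phi$, and use $\phi-Z-X_1$ as the outer perimeter for the rest. This gives $2u=\phi-Z-\sigma$. In both cases $u$ is odd, so one of the two choices works.
\end{proof}

\paragraph{The second graph}
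Let $A\geqslant B=2h+1$ be the least odd entries of $\alpha$ and $\beta$, exchanging the two partitions if needed. If any further entry equals $1$, then $h=0$.

The odd entries other than $A,B$ are even in number. Group those equal to $1$ in pairs, called \emph{twigs}. If one is left over, join it at the outset to the initial circle by a path of length $1$ or $2$. The foot of this path is the first active vertex, and is built up to one of the other odd valences. Group the remaining odd entries in pairs too.

We use the moves of Section~\ref{large:sec}, with these modifications.
\begin{itemize}
\item The items are the numbers $2\gamma_i$ and the twigs. Faces have no colour, so each number can be used in any move. To use a twig is to draw two paths of length $1$ or $2$ from the active corner; we regard this as looping an item of size at most $8$.
\item We build the vertices of even valence at least $4$ and the odd pairs, and last a vertex $A^\circ$ of valence $A-B+2$ with the colour of $A$. If $A=B$, this last step is just a switch.
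\item A switch activates a corner of the required colour, at distance $1$ or $2$ before the interval containing the corners that are not clean.
\item For an odd pair $(v,v')$ we build a vertex of valence $v-1$. We then draw from it a \emph{stalk}, a path of length $s\leqslant12$ with the parity dictated by the colours. Its tip becomes active and is built up to valence $v'$. Numbering from the tip, the corners that are not clean now lie in an interval $[-s,w]$. Pinches may land on the interior of a stalk.
\item To absorb an item always means to loop it.
\end{itemize}
The sum of $v-2$ over all entries of $\alpha$ and $\beta$ is $2\ell(\gamma)-4$. Hence the construction ends when exactly $2h$ items are unused.

Let $\Sigma$ be $\D$ plus the sum of the unused numbers $2\gamma_i$. Initially $\Sigma=2d$. Loops, pinches and flips preserve $\Sigma$ modulo $4$, and each stalk or path adds twice its length. The total of these lengths has the parity of the number of odd entries of $\beta$ other than $B$, which is that of $d-1$. So, once they are all drawn,
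\begin{equation}\label{par:eq}
\Sigma\equiv2\pmod4.
\end{equation}

A \emph{round} with an item $x\geqslant\max(1000,2w)$ is now as follows. If $|x-\D|\geqslant100$, flip or pinch. Otherwise loop an item $y\geqslant1000$ and then pinch $x$ along the old boundary. This pinch starts from $0$, or from a corner $-i$ with $i\leqslant6$ if a switch is due, or from the tip if a stalk is due.

The only forbidden landing corners are $\D$ and, after a stalk, $\D-s$. A switch avoids them by the choice of $i$. A stalk affects at most two pinches. So we fix its length only when these are decided, and at most four of its six possible values are excluded. The only real obstruction is therefore $x=\D$. After a round and a switch we have $w\leqslant200$ and $w<\D/2$.

\begin{proof}[Proof of Proposition~\ref{short:prop}]
Call an item \emph{small} if it is less than $10^5$, \emph{big} otherwise, and \emph{huge} if it is at least $10^8$. There are $o(d)$ items. If there are small items, hold one of them, $z$. If not, hold the smallest item and one that is not a multiple of it. The initial circle is a big item that is not held. We follow the steps below until the construction ends.

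\medskip\noindent\textsc{Step I.} While small items other than $z$ remain, choose a huge $x$ and put $g=\min(\D,x)$. If $g\geqslant10^8$, absorb small items until their sizes, each increased by $40$, add up to $g/40$, or until none is left. In the former case absorb one more if $\D=x$. This keeps $w\leqslant g/10$. Then play a round with $x$, or go to Step~II if only $z$ is left among the small items.

Each repetition lowers $\Sigma$ by at most $3g+200$. As long as small items other than $z$ remain, the numbers $g$ add up to $o(d)$, and so $\Sigma=2d-o(d)$. In particular, if a round needs an item $y$, then $\D,x=o(d)$ and a second huge item exists. If no huge item is left, then $\D=2d-o(d)$. From then on we absorb at every move, and $w$ stays $o(d)$.

\medskip\noindent\textsc{Step II.} Play rounds, using held items only when necessary. If $x=\D$, take an unused $t\neq x$. Absorb it first if $t\leqslant x/5$, and otherwise play the round with $t$ instead. We take $t$ not held if possible. If this is impossible, all the items that are not held equal $x$, and we take a held $t$ that is not a multiple of $x$. Afterwards $\D$ is not a multiple of $x$ while copies of $x$ remain, provided we exclude one more value for the length of each stalk. So the coincidence does not recur.

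If $h\geqslant1$, at least three items are unused before each move, so $x$ and $y$ are available. If $h=0$, the held items must be used as well. Two held items are different, so one of them differs from $\D$. The very last item differs from $\D$ by~(\ref{par:eq}). If only $z$ and a big $x\geqslant5z$ remain, we absorb $z$ first. If $z$ remains alone after a two-move round, we absorb it when $z\leqslant\D/5$.

\medskip\noindent\textsc{Step III.} It may happen that only one move remains while the round requires two. If $A>B$, then $A^\circ$ is active and $x\neq\D$, so we flip or pinch and get $w=0$.

Suppose $A=B$. If some unused $t$ has $|t-\D|\geqslant100$, we use it instead, absorbing it if $t\leqslant\D/5$. Otherwise we loop $x$, and call this the \emph{special ending}. In that case $\D\geqslant10^4$ and $w\leqslant x/3$, and $\D\geqslant10^5-100$ if $h\geqslant1$.

\medskip\noindent\textsc{Step IV.} Let $\phi$ be the final perimeter. By~(\ref{par:eq}), Lemma~\ref{node:lem} applies to $\phi$ and the unused items. Remove the face $\phi$ from both graphs and identify the two boundaries, matching the active corner of $A^\circ$ with a corner of $P$.

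It suffices that every other corner that is not clean be matched with a vertex of valence $2$ that meets no second such corner. The identifications then contain no cycle, so the result is a sphere. The vertices $A^\circ$ and $P$ merge into one of valence $A$, the vertex $Q$ has valence $B$ and the right colour, and the other valences are unchanged.

Apart from the special ending, we finish in a position $(\phi,w)$ with $w<\phi/2$. If $h\geqslant1$, then either some unused item exceeds $w$, or $w$ and the sum of the unused items are $o(d)$ while $\phi=2d-o(d)$. So in all cases Lemma~\ref{node:lem} provides a loop or path at $P$ of length greater than $w$. We lay the interval $[0,w]$ along it, and the condition holds.

In the special ending there are also at most $13$ corners near $\D$ that are not clean. We may take as $A^\circ$ any corner $-i$ of the right colour with $1\leqslant i\leqslant\D/4$, which gives about $\D/8$ choices. If $h=0$, the gluing folds the boundary at $-i$. This takes $[0,w]$ into the last loop, and at most $13^2$ choices make the other corners collide.

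If $h\geqslant1$, all unused items are within $100$ of $\D$, so $[-i,w]$ lies along the loop or path of Lemma~\ref{node:lem}(i). By the proof of that lemma, all but at most $402$ corners of the face $\phi$ belong to vertices of valence $2$ that occur only once on it. So at most $13\cdot402<\D/8-1$ choices fail. In both cases some choice works.
\end{proof}

\end{document}
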